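\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ttau}{\tilde{\tau}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Calabi--Yau manifolds and circle actions]{Symplectic Calabi--Yau manifolds and circle actions with few fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

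\begin{abstract}
Godinho, Pelayo, and Sabatini proved that, on a closed almost complex $8$-manifold with $c_1c_3=0$, the number of fixed points of a circle action is a multiple of six whenever it is finite. They asked whether six is attained. In this article we show that it is, by a symplectic action on a symplectic manifold with $c_1=0$. More generally, for every $n\geq 4$ we construct a closed symplectic Calabi--Yau $2n$-manifold with a circle action having exactly $(n-1)!$ fixed points. The manifolds are singular torus fibrations over surfaces, and a single fiber carries all the fixed points. As an application we determine all possible numbers of isolated fixed points on symplectic Calabi--Yau manifolds of dimensions eight and ten.
\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian circle action on a closed symplectic $2n$-manifold has at least $n+1$ fixed points, and by a theorem of Frankel \cite{Fr} a K\"ahler action with a fixed point is Hamiltonian. Much less is known about non-Hamiltonian actions. McDuff \cite{Mc} found one with fixed tori in dimension six. In the same dimension, Tolman \cite{To} found one with exactly $32$ fixed points, and Jang and Tolman \cite{JT} obtained $2k$ fixed points for each $k\geq5$. Examples in higher dimensions were derived from these by taking products.

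Symplectic Calabi--Yau manifolds (see for instance \cite{FP}) are a natural place to study such actions, since they admit no Hamiltonian action with isolated fixed points. With this motivation, Godinho, Pelayo, and Sabatini \cite{GPS} proved lower bounds and divisibility results for the number of fixed points on almost complex manifolds with $c_1c_{n-1}=0$. They gave almost complex examples attaining their bounds in dimensions $4$, $6$, $10$, $12$, and $18$, and posed the first missing case as a question \cite[Section 1 and Remark 9.5]{GPS}: \emph{is there a closed almost complex $8$-manifold with $c_1c_3=0$ and a circle action with exactly six fixed points?} They noted that such a manifold would settle dimension $14$ as well.

In this article we answer the question affirmatively, and the example is symplectic with $c_1=0$ (theorem \ref{eight}). We also construct, for every $n\geq5$, a closed symplectic Calabi--Yau $2n$-manifold with a circle action having exactly $(n-1)!$ fixed points (theorem \ref{higher}). It follows that the positive integers occurring as numbers of fixed points on symplectic Calabi--Yau manifolds are exactly the multiples of $6$ in dimension eight, and exactly the multiples of $24$ in dimension ten. To our knowledge, no symplectic Calabi--Yau manifold of either dimension was known to carry a symplectic circle action with a finite non-empty fixed set.

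Our construction resembles the treatment of K3 surfaces by Miranda, Presas, and Solha \cite{MPS}, which builds on \cite{Go,LS}. There one starts from toric pieces, trades their corners for nodal fibers, glues the pieces into a fibration with $24$ nodes, and follows a line bundle through the gluing. Global invariants are then read from neighborhoods of the special fibers. Here the torus fibers are symplectic instead of Lagrangian, and the line bundle is the canonical one instead of the pre-quantum one. In place of the nodal trade we use an identity between monodromies which works in the opposite direction: it creates corners, hence fixed points, out of nodal fibers.

Other ingredients also have a history. Our local model is a symplectic version of Mumford's degeneration of abelian varieties \cite{Mu}. Families of complex two-tori over the sphere containing a Mumford fiber underlie the recent constructions of complex structures on $S^6$ \cite{AC,En,Vi}, although we use no result from those works. K3 surfaces were first used to build non-Hamiltonian actions by Kotschick \cite{Ko}, and then in \cite{To,JT}.

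\section{Main definitions}

\subsection{Circle actions}

A closed connected symplectic manifold $(M,\omega)$ is \emph{Calabi--Yau} if $c_1(M)=0$ in $H^2(M;\Z)$. Hamiltonian vector fields are defined by $\imath_{X_f}\omega=-\ud f$. A symplectic circle action preserves some compatible almost complex structure, so each fixed point has $n=\frac12\dim M$ integer \emph{weights}.

\begin{definition}
Let $k_1,\dots,k_n$ be distinct integers. A circle action has the cyclic weights of $(k_1,\dots,k_n)$ if its fixed points correspond bijectively to the $(n-1)!$ cyclic orders $(i_1,\dots,i_n)$ of $\{1,\dots,n\}$, the weights being
\begin{equation*}
k_{i_2}-k_{i_1},\quad k_{i_3}-k_{i_2},\quad\dots,\quad k_{i_1}-k_{i_n} \ .
\end{equation*}
\end{definition}

\begin{example}\label{sixweights}
The cyclic weights of $(0,1,2,3)$ are the six quadruples
\begin{equation*}
\pm(1,1,1,-3),\qquad\pm(1,2,-1,-2),\qquad\pm(2,-1,2,-3) \ .
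\end{equation*}
\end{example}

\subsection{Shears and relations}

Let $(V,\omega)$ be a symplectic vector space of dimension $2n-2$, let $\Lambda\subset V$ be a lattice, and let $\Sp(\Lambda)\subset\Sp(V)$ be its stabilizer. The torus $V/\Lambda$ will be our regular fiber.

We identify $\Sym^2V$ with the Lie algebra of $\Sp(V)$ by letting the product $vw$ act as
\begin{equation*}
x\mapsto\tfrac12\left(\omega(x,v)w+\omega(x,w)v\right) \ ,
\end{equation*}
and we write $\tau(S)=\exp S$. If $W\subset V$ is isotropic, then $\tau(S)=1+S$ and $\tau(S)\tau(S')=\tau(S+S')$ for $S,S'\in\Sym^2W$.

\begin{definition}
A shear is a positive definite element $S\in\Sym^2W$ such that $S\Lambda\subset L$, where $W$ is an isotropic subspace spanned by $L=\Lambda\cap W$.
\end{definition}

A shear has image $W$ and kernel the symplectic orthogonal $W^\perp$, and $\tau(S)\in\Sp(\Lambda)$. The inner product $Q$ on $W$ dual to $S$ is characterized by
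\begin{equation*}
Q(Sx,l)=\omega(x,l)\qquad\text{for all $x\in V$ and $l\in W$.}
\end{equation*}
We abbreviate $Q(l,l)$ to $Q(l)$.

\begin{definition}
A shear is nodal if $\dim W=1$. It is maximal if $\dim W=n-1$, $S\Lambda=L$, and an identification $L=\Z^n/\Z(1,\dots,1)$ is given under which
\begin{equation}\label{selling}
Q(x)=\sum_{i<j}c_{ij}(x_i-x_j)^2\qquad\text{with all $c_{ij}>0$.}
\end{equation}
\end{definition}

The kernel of the universal covering $\widetilde{\Sp}(V)\to\Sp(V)$ is generated by the class $\zeta$ of a loop of unitary matrices whose determinant has winding number $+1$. The path $t\mapsto\tau(tS)$ defines a lift $\ttau(S)$ of $\tau(S)$. A commutator $[A,B]=ABA^{-1}B^{-1}$ also has a canonical lift, the commutator of arbitrary lifts of $A$ and $B$.

\begin{definition}
A relation of genus $h$ is an identity
\begin{equation}\label{relation}
[A_1,B_1]\cdots[A_h,B_h]\,\tau(S_1)\cdots\tau(S_r)=1 \ ,
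\end{equation}
where $A_i,B_i\in\Sp(\Lambda)$ and each $S_j$ is a nodal or maximal shear. Its degree is the integer $d$ for which the product of the canonical lifts is $\zeta^d$. It fixes a subset of $V$ if all the $A_i$, $B_i$, and $\tau(S_j)$ fix that subset pointwise.
\end{definition}

Two relations can be \emph{added} by inserting the second one between the commutators and the shears of the first. Genus and degree are additive.

\section{A motivating example: K3 surfaces}\label{K3}

Let $P$ be a symplectic plane with a basis $f,e$ such that $\omega(f,e)=N>0$. In this basis
\begin{equation*}
\tau(e^2/N)=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\tau(f^2/N)=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\end{equation*}
The canonical lifts of these matrices are the standard generators of the preimage of $\SL_2(\Z)$ in $\widetilde{\SL}_2(\R)$, which is the braid group on three strands \cite[\S10]{Mi}. Both lifts turn rays counterclockwise by less than $\pi$, and their product sends $f\mapsto f+e\mapsto e\mapsto-f$. Hence
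\begin{equation}\label{twelve}
\left(\ttau(e^2/N)\,\ttau(f^2/N)\right)^6=\zeta \ .
\end{equation}
The \emph{exponent sum} of a braid is therefore a homomorphism to $\Z$ which takes the value $12$ on $\zeta$. By conjugacy, it takes the value $1$ on $\ttau(\gamma^2/N)$ for every primitive $\gamma\in\Z f\oplus\Z e$.

Equation \eqref{twelve} is a relation of genus zero and degree one. It describes the twelve nodal fibers of $\C P^2\#9\overline{\C P}^2$. Adding it to itself corresponds to the symplectic sum of two copies of this manifold, which is a K3 surface and has $c_1=0$. Theorem \ref{global} will show that $c_1$ vanishes in any dimension when $d+2h=2$.

These two relations fix no non-zero vector, so no translation of the fibers is globally defined. With larger fibers there is room for such a vector. Since the inclusion $\SL(P)\subset\Sp(V)$ of a symplectic plane takes $\zeta$ to $\zeta$, the computations above remain available there.

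\section{Preliminary results}

\subsection{Divisibility of the number of fixed points}

\begin{theorem}[Godinho, Pelayo, and Sabatini \cite{GPS}]\label{gps}
Let the circle act on a closed connected almost complex $2n$-manifold with $c_1c_{n-1}=0$, preserving the almost complex structure and with finitely many fixed points. Their number is divisible by $12/\gcd(m,12)$ if $n=2m$, and by $24/\gcd(m-1,12)$ if $n=2m+1$.
\end{theorem}

In dimensions $8$, $10$, and $14$ these divisors are $6$, $24$, and $12$.

\subsection{Symplectic cuts}

Let a torus act freely and in a Hamiltonian fashion on a symplectic manifold $\mathcal N$. Let $\mu_l$ be a family of Hamiltonians of integral vectors of the torus, such that the sets $\{\mu_l\leq0\}$ form a locally finite family. At a point where all $\mu_l\geq0$, write $I=\{l:\mu_l=0\}$, and assume that the $X_{\mu_l}$ with $l\in I$ are always part of a basis of the integral lattice.

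\begin{theorem}[Lerman \cite{Le}, see also \cite{LMTW}]\label{cut}
In the set where all $\mu_l\geq0$, collapse the orbit of each point under the subtorus generated by the $X_{\mu_l}$, $l\in I$. The result $\mathcal N_+$ is a symplectic manifold, given locally by the reduction of $\mathcal N\times\C^I$ at the level $\mu_l=\pi|z_l|^2$, $l\in I$.
\end{theorem}

We use the following consequences of this local description. The set where all $\mu_l>0$ is unchanged. The stratum labeled by $I$ is symplectic of codimension $2|I|$, and $X_{\mu_l}$ rotates the $l$-th normal coordinate with weight one. A symplectomorphism of $\mathcal N$ which permutes the $\mu_l$ descends to $\mathcal N_+$. A symplectic vector field preserving every $\mu_l$ descends as well, and it vanishes exactly at the points where it was a combination of the $X_{\mu_l}$, $l\in I$.

\subsection{Nearest lattice points}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard generators of $L=\Z^n/\Z(1,\dots,1)$. The hyperplanes $x_i-x_j\in\Z$ cut $W=L\otimes\R$ into simplices called \emph{alcoves}. The vertices of an alcove are lattice points $l_j$, $j\in\Z/n$, with
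\begin{equation}\label{alcove}
l_j-l_{j-1}=\varepsilon_{i_j}
\end{equation}
for some cyclic order $(i_1,\dots,i_n)$. They form an affine basis of $L$, and the alcoves modulo $L$ correspond bijectively to the cyclic orders. The next fact goes back to Voronoi (cf. \cite{CS}).

\begin{lemma}\label{nearest}
Let $Q$ be as in \eqref{selling}. The points of $L$ nearest to a given $q\in W$ are vertices of a common alcove. The vertex set of each alcove is the set of nearest points of exactly one $q$.
\end{lemma}

\begin{proof}
Suppose that $0$ and $v$ are both nearest to $q$, and represent $v$ by a vector with smallest entry $0$. If some entry is at least $2$, write $v=a+b$, with $a$ the indicator vector of $\{i:v_i\geq1\}$. Every term of $Q(a,b)=\sum c_{ij}(a_i-a_j)(b_i-b_j)$ is non-negative, and the one comparing a largest with a smallest entry is positive. Then
\begin{equation*}
Q(q-a)+Q(q-b)=Q(q)+Q(q-v)-2Q(a,b)
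\end{equation*}
contradicts minimality. So the difference of any two nearest points is represented by an indicator vector.

After a translation, the nearest points are thus $0$ and the indicator vectors of some subsets. Applying the same conclusion to their differences shows that these subsets are nested, which proves the first claim. The convex hulls of the sets of nearest points are the cells of the Delaunay decomposition of $W$. The cells of top dimension are alcoves and cover $W$, so every alcove is one of them, and $q$ is its circumcenter.
\end{proof}

\subsection{Powers of a commutator}

\begin{theorem}[Culler \cite{Cu}]\label{culler}
In the free group on $A$ and $B$, the element $[A,B]^{2m}$ is a product of $m+1$ commutators for every $m\geq1$.
\end{theorem}

\section{Contribution from a singular fiber}

Let $S$ be a shear. Denote by $E_S$ the quotient of
\begin{equation*}
\left(V/\Lambda\times(0,\infty)\times\R,\ \omega+\ud\rho\wedge\ud\theta\right)
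\end{equation*}
by $(y,\rho,\theta)\mapsto(\tau(S)y,\rho,\theta+1)$. It is a flat torus bundle over a punctured plane with polar Darboux coordinates $(\rho,\theta)$. Put $\Lambda_0=\Lambda\cap W^\perp$. The torus $W^\perp/\Lambda_0$ acts on $E_S$ by translations.

Choose an oriented Lagrangian subspace $W'\supset W$ of $V$. Since $\tau(S)$ fixes $W'$ pointwise, $W'\oplus\R\partial_\theta$ is an oriented Lagrangian subbundle of $TE_S$. The complex wedge product of an oriented frame of it gives a nowhere vanishing section $\sigma$ of $\det_\C TE_S$, well defined up to homotopy.

\begin{theorem}\label{local}
Let $S$ be nodal or maximal. There is a connected symplectic $2n$-manifold $Y$, with a symplectic action of $W^\perp/\Lambda_0$ and an invariant proper function $\rho$ bounded from below, with the following properties.
\begin{enumerate}
\item The subset $\{\rho>0\}$ is equivariantly symplectomorphic to $E_S$, by a map preserving $\rho$.
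\item If $S$ is nodal, every $\xi\in W^\perp\setminus W$ acts without zeros. If $S$ is maximal and $\xi=(k_1,\dots,k_n)\in L$ has distinct entries, the circle action generated by $\xi$ has the cyclic weights of $(k_1,\dots,k_n)$.
\item The trivialization $\exp(-2\pi i\theta)\,\sigma$ of $\det_\C TE_S$ extends, up to homotopy, to a trivialization of $\det_\C TY$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider $\mathcal N=V/\Lambda_0\times\R\times\R/\Z$, with coordinates $(x,s,\theta)$ and symplectic form $\omega+\ud s\wedge\ud\theta$. The function $H(x)=\frac12\omega(x,Sx)=\frac12Q(Sx)$ has Hamiltonian flow $\tau(tS)$. Put
\begin{equation*}
y=x+\theta Sx,\qquad\rho=s-H(x) \ .
\end{equation*}
The pull-back of $\omega$ by $y$ is $\omega+\ud H\wedge\ud\theta$. So in the coordinates $(y,\rho,\theta)$ the symplectic form is $\omega+\ud\rho\wedge\ud\theta$, and increasing $\theta$ by one at fixed $(x,s)$ replaces $y$ by $\tau(S)y$.

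The translation $y\mapsto y+\lambda$ by $\lambda\in\Lambda$ becomes
\begin{equation*}
(x,s,\theta)\mapsto\left(x+\lambda-\theta S\lambda,\ s+H(x+\lambda)-H(x),\ \theta\right) \ .
\end{equation*}
This is well defined on $\mathcal N$ because $S\lambda\in L\subset\Lambda_0$. We obtain a symplectic action of $\Lambda/\Lambda_0\cong S\Lambda$ which preserves $\rho$ and $\theta$ and translates $Sx\in W$ by $S\lambda$. In particular it is free and proper.

The torus $W/L\times\R/\Z$ acts freely on $\mathcal N$ by translating $x$ and $\theta$. For $l\in L$, its integral vector $\partial_\theta-l$ has the Hamiltonian
\begin{equation*}
\mu_l=s-\omega(x,l)+\tfrac12Q(l)=\rho+\tfrac12Q(Sx-l) \ .
\end{equation*}
The sets $\{\mu_l\leq0\}$ form a locally finite family. Where all $\mu_l\geq0$, the set $I$ is either empty or the set of lattice points nearest to $Sx$. It is part of an affine basis of $L$: this is clear if $S$ is nodal, and follows from lemma \ref{nearest} if $S$ is maximal. Hence theorem \ref{cut} applies.

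The group $\Lambda/\Lambda_0$ permutes the $\mu_l$. Translations by $W^\perp$ preserve each $\mu_l$ and commute with that group. We define
\begin{equation*}
Y=\mathcal N_+\big/(\Lambda/\Lambda_0) \ .
\end{equation*}
The conditions $\mu_l\geq0$ say that $\rho\geq-\frac12\min_lQ(Sx-l)$, so $Y$ is connected and $\rho$ is bounded from below. Since $S\Lambda$ is a lattice in $W$ and $\Lambda_0$ is a lattice in $W^\perp$, the function $\rho$ is proper. Nothing is cut where $\rho>0$, which gives (1).

A non-zero $\xi\in W^\perp$ vanishes at a point of the stratum labeled by $I$ exactly when
\begin{equation}\label{weights}
\xi=\sum_{l\in I}w_l(\partial_\theta-l)
\end{equation}
for some numbers $w_l$, that is, when $\xi$ is parallel to the affine span of $I$. This forces $\xi\in W$ and proves (2) in the nodal case.

Let $S$ be maximal. A proper face of an alcove is parallel to a hyperplane $x_i=x_j$, which does not contain $\xi$. So $\xi$ vanishes only where $I$ is the full vertex set of an alcove. Each alcove determines $Sx$ and $s$ by lemma \ref{nearest}, hence a single orbit of $W/L\times\R/\Z$, and this orbit is collapsed to a point. As $S\Lambda=L$, the fixed points in $Y$ correspond to the alcoves modulo $L$. Their weights are the coefficients in \eqref{weights}. With the notation \eqref{alcove}, the numbers $w_{l_j}=k_{i_{j+1}}-k_{i_j}$ solve that equation, because they add up to zero and
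\begin{equation*}
-\sum_j(k_{i_{j+1}}-k_{i_j})\,l_j=\sum_jk_{i_j}(l_j-l_{j-1})=\xi \ .
\end{equation*}
This completes (2).

The fields $\partial_\theta$ of the two coordinate systems differ by $Sx\in W'$, and the constant fields in $W'$ are the same in both. Therefore $W'\oplus\R\partial_\theta$ is a $\Lambda$-invariant oriented Lagrangian subbundle of $T\mathcal N$. Thus $\sigma$ and $\theta$ are defined on the whole open stratum $Y^\circ\subset Y$.

The obstruction to extending a trivialization from $Y^\circ$ to $Y$ lies in $H^2(Y,Y^\circ;\Z)$. Strata of codimension at least four do not affect this group. By the Thom isomorphism, the obstruction is then given by the winding numbers along meridians of the strata with $I=\{l\}$.

Near such a stratum we frame our subbundle by a basis of $W'$ together with $\partial_\theta-l$. The fields in $W'$ extend across the stratum and span a Lagrangian subspace of its tangent space, while $\partial_\theta-l$ rotates the normal disk with weight one. So $\sigma$ winds once along a small orbit of $\partial_\theta-l$, which is a meridian. Along the same orbit $\theta$ increases by one. The winding number of $\exp(-2\pi i\theta)\,\sigma$ is zero, and (3) follows.
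\end{proof}

\section{Torus fibrations over closed surfaces}

We now glue these models to a flat torus bundle and keep track of the determinant line bundle.

\begin{theorem}\label{global}
Consider a relation \eqref{relation} of genus $h$ and degree $d$, with $r\geq1$, which fixes a subspace $K$ spanned by vectors of $\Lambda$. There is a closed connected symplectic $2n$-manifold $M$, with an effective symplectic action of $K/(K\cap\Lambda)$ and a continuous map $p$ to a closed oriented surface $\Sigma$ of genus $h$, such that the following hold.
\begin{enumerate}
\item No circle subgroup acts in a Hamiltonian fashion.
\item $c_1(M)=(2-2h-d)\,p^*\eta$, where $\eta$ is the positive generator of $H^2(\Sigma;\Z)$.
\item Suppose that exactly one $S_j$ is maximal. Let $\xi\in K\cap\Lambda$ have distinct entries $k_1,\dots,k_n$ in the lattice of that shear, and lie in the image of no nodal $S_j$. Then the circle action generated by $\xi$ has the cyclic weights of $(k_1,\dots,k_n)$.
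\end{enumerate}
\end{theorem}

\begin{proof}
Choose $r$ points of $\Sigma$ and an area form for which they are the centers of disjoint closed disks with polar Darboux coordinates $(\rho,\theta)$, $\rho\leq1$. Let $\Sigma^\circ$ be the complement of the points. Its fundamental group has generators $a_i,b_i,c_j$ subject to $\prod[a_i,b_i]\prod c_j=1$, where $c_j$ goes counterclockwise around the $j$-th point. The relation defines a homomorphism $\phi:\pi_1(\Sigma^\circ)\to\Sp(\Lambda)$ with $\phi(c_j)=\tau(S_j)$.

Let $E$ be the quotient of $V/\Lambda\times\widetilde{\Sigma}^\circ$ by the diagonal action of $\pi_1(\Sigma^\circ)$, with the symplectic form induced by the product form. The subspace $K$ acts on $E$ by translations. Over the $j$-th punctured open disk, $E$ is the part $\{\rho<1\}$ of $E_{S_j}$. Along it we glue the subset $\{\rho<1\}$ of the manifold $Y_j$ from theorem \ref{local}.

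The result is a closed connected symplectic manifold $M$. The action extends because $K\subset\ker S_j$, and the projection of $E$ extends to a map $p$ which sends $\{\rho\leq0\}\subset Y_j$ to the $j$-th point. The action on $E$ is free, and its fibers are closed invariant symplectic submanifolds. This proves effectiveness and (1). Statement (3) follows from theorem \ref{local}(2).

For (2), note that $TE=p^*(\mathcal V\oplus T\Sigma^\circ)$, where $\mathcal V$ is the flat symplectic vector bundle defined by $\phi$. As $\Sigma^\circ$ retracts to a graph, $\mathcal V$ has a symplectic frame, that is, a $\phi$-equivariant map $u:\widetilde{\Sigma}^\circ\to\Sp(V)$. A lift of $u$ to $\widetilde{\Sp}(V)$ is equivariant for a homomorphism $\tilde\phi$ lifting $\phi$.

Along a circle around the $j$-th point write $u(\theta)=\tau(\theta S_j)v_j(\theta)$. Then $v_j$ is a loop, say of class $\zeta^{m_j}$, and $\tilde\phi(c_j)=\ttau(S_j)\zeta^{m_j}$. Applying $\tilde\phi$ to the defining relation of $\pi_1(\Sigma^\circ)$ gives
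\begin{equation*}
m_1+\dots+m_r=-d \ .
\end{equation*}
Choose also a nowhere vanishing vector field on $\Sigma^\circ$. Its indices $m_j'$ at the punctures add up to $2-2h$.

The frame and the vector field together trivialize $\det_\C TE$. Near the $j$-th point, the subspace $W'$ is constant in the frame $\tau(\theta S_j)$, and $\partial_\theta$ has index one. So there our trivialization is homotopic to
\begin{equation*}
\exp\left(2\pi i(m_j+m_j')\theta\right)\cdot\exp(-2\pi i\theta)\,\sigma \ .
\end{equation*}
By theorem \ref{local}(3), $\exp(-2\pi i\theta)\,\sigma$ extends over $Y_j$. Hence $\det_\C TM$ is the pull-back of a line bundle on $\Sigma$ of degree $\sum(m_j+m_j')=2-2h-d$.
\end{proof}

\section{Eight dimensional examples}

\begin{theorem}\label{eight}
There is a symplectic Calabi--Yau $8$-manifold with an effective symplectic $T^2$-action such that, for all coprime integers $a>b>0$, the circle subgroup generated by $(a,b)$ has exactly six fixed points. It has the cyclic weights of $(0,a,b,a+b)$.
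\end{theorem}

We will lift a relation with $24$ nodes from a plane to a space of dimension six, and then trade some of its nodal shears for a maximal one.

\subsection{The fiber}

Let $V$ have a basis $e_1,e_2,e_3,f_1,f_2,f_3$ with $\omega(f_i,e_j)=\delta_{ij}$ and $\omega(e_i,e_j)=\omega(f_i,f_j)=0$. Let $\Lambda$ be generated by this basis together with
\begin{equation*}
\tfrac12(e_1+e_2+e_3)\qquad\text{and}\qquad\tfrac12(f_1+f_2+f_3) \ .
\end{equation*}
Put $K=\langle e_1,e_2\rangle$, $P=\langle f_3,e_3\rangle$, and $W=\langle e_1,e_2,e_3\rangle$, so that $K^\perp=K\oplus P$.

The element $S=e_1^2+e_2^2+e_3^2$ sends $f_i$ to $e_i$, so $S\Lambda=L=\Lambda\cap W$. Its dual $Q$ makes $e_1,e_2,e_3$ orthonormal. In that basis, $L$ is generated by
\begin{align*}
\varepsilon_1&=\tfrac12(-1,-1,1),&\varepsilon_2&=\tfrac12(1,-1,-1),\\
\varepsilon_3&=\tfrac12(-1,1,-1),&\varepsilon_4&=\tfrac12(1,1,1),
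\end{align*}
whose sum is zero, and $Q(\sum x_i\varepsilon_i)=\frac14\sum_{i<j}(x_i-x_j)^2$. Thus $S$ is a maximal shear. In these coordinates
\begin{equation}\label{xi}
ae_1+be_2=(0,a,b,a+b) \ .
\end{equation}
Evaluating on the generators of $\Lambda$ shows that the following are nodal shears:
\begin{equation*}
(e_i\pm e_j)^2\ \ (i\neq j),\qquad(e_1+e_2+e_3)^2,\qquad2f_3^2,\qquad2(e_3+f_3)^2 \ .
\end{equation*}

\subsection{A relation with nodal shears}

The subgroup of $\Sp(V)$ fixing $K$ pointwise is $G_K=\SL(P)\ltimes\exp\mathfrak h$, where $\mathfrak h=KP\oplus\Sym^2K$ and $KP$ denotes the span of the products $kv$ with $k\in K$, $v\in P$. The subgroup $\tau(\Sym^2K)$ is central in $G_K$, and
\begin{equation*}
[2e_iv,2e_jv']=2\,\omega(v',v)\,e_ie_j\qquad\text{for $i,j\in\{1,2\}$ and $v,v'\in P$.}
\end{equation*}
In particular $\tau(D)\tau(D')=\tau(D+D'+\frac12[D,D'])$ for $D,D'\in\mathfrak h$.

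Let $R$ act as $-1$ on $P$ and as $1$ on $P^\perp$. Then $R\tau(D)=\tau(-D)R$ for $D\in KP$. Computing in the basis $f_3,e_3$ of $P$ gives
\begin{equation*}
\tau(2e_3^2)\,\tau(2f_3^2)\,\tau(2(e_3+f_3)^2)=\begin{pmatrix}1&0\\2&1\end{pmatrix}\begin{pmatrix}1&-2\\0&1\end{pmatrix}\begin{pmatrix}3&-2\\2&-1\end{pmatrix}=R \ .
\end{equation*}
Put $Z=e_1^2+e_2^2$ and $U=2(e_1+e_2)e_3$. It follows that
\begin{equation*}
w:=\tau((e_1+e_3)^2)\,\tau((e_2+e_3)^2)\,\tau(2f_3^2)\,\tau(2(e_3+f_3)^2)=\tau(Z+U)R \ .
\end{equation*}
For $D\in KP$, the conjugate $w_D=\tau(D)\,w\,\tau(-D)$ equals $\tau(Z+U+2D)R$. Take
\begin{equation*}
D_1=4(e_1e_3+e_2f_3),\qquad D_2=4(e_1f_3-e_2e_3) \ ,
\end{equation*}
so that $[D_1,D_2]=8Z$.

If $D$ is $D_1$, $D_2$, or $D_1+D_2$, the matrices of $D$ and $D^2/2$ have even integer entries. Hence $\tau(\pm D)=1\pm D+D^2/2$ preserves $\Lambda$. So $w_D$, like $w$, is a product of four factors given by nodal shears whose images lie in $K^\perp$ but not in $K$. Now
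\begin{align*}
w\,w_{D_1}w_{D_1+D_2}w_{D_2}&=\tau(4Z)\,\tau(U)\,\tau(-U-2D_1)\\
&\qquad\cdot\tau(U+2D_1+2D_2)\,\tau(-U-2D_2)\\
&=\tau(4Z-2[D_1,D_2])=\tau(-12Z) \ .
\end{align*}
Since $2Z=(e_1+e_2)^2+(e_1-e_2)^2$, we obtain a relation of genus zero which fixes $K$:
\begin{equation}\label{nodalrelation}
\tau((e_1-e_2)^2)^6\,\tau((e_1+e_2)^2)^6\,w\,w_{D_1}w_{D_1+D_2}w_{D_2}=1 \ .
\end{equation}

\begin{lemma}\label{degreetwo}
The relation \eqref{nodalrelation} has degree two.
\end{lemma}

\begin{proof}
The paths defining the canonical lifts lie in $G_K$, and the projection $G_K\to\SL(P)$ is a deformation retraction. So the degree can be computed after projecting, which amounts to setting $e_1=e_2=0$ in each shear. The first twelve factors disappear, and each of the four remaining words becomes
\begin{equation*}
\ttau(e_3^2)^2\,\ttau(f_3^2)^2\,\ttau((e_3+f_3)^2)^2 \ .
\end{equation*}
The total exponent sum is $24$, so by section \ref{K3} the product is $\zeta^2$.
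\end{proof}

\subsection{Trading nodal fibers for fixed points}

The trade is the identity
\begin{equation}\label{trade}
(e_1+e_2)^2+(e_1+e_3)^2+(e_2+e_3)^2=S+(e_1+e_2+e_3)^2
\end{equation}
in $\Sym^2W$, familiar as the homological form of the lantern relation.

\begin{proof}[Proof of theorem \ref{eight}]
The three shears on the left of \eqref{trade} give the twelfth, thirteenth, and fourteenth factors of \eqref{nodalrelation}. Replace these factors by $\tau(S)\,\tau((e_1+e_2+e_3)^2)$. Since $\ttau$ is a homomorphism on $\Sym^2W$, the degree does not change. By lemma \ref{degreetwo}, the new relation has genus zero and degree two. It fixes $K$ and contains exactly one maximal shear.

Theorem \ref{global} gives a closed connected symplectic $8$-manifold with $c_1=0$ and an effective action of $K/(\Z e_1\oplus\Z e_2)$. The only nodal shears in the relation with image in $K$ are $(e_1\pm e_2)^2$, and $ae_1+be_2$ is proportional to neither $e_1+e_2$ nor $e_1-e_2$. Its entries \eqref{xi} are distinct, so theorem \ref{global}(3) applies.
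\end{proof}

\begin{remark}
As a check, apply the localization formula to example \ref{sixweights}, which is the case $(a,b)=(2,1)$. The integrals of $1$ and $c_2$ come out as $2(-\frac13+\frac14+\frac1{12})=0$ and $2(2-\frac54-\frac34)=0$, as they must. One also finds $c_2^2=2$ and $c_4=6$, so the Todd genus $(3c_2^2-c_4)/720$ is zero.
\end{remark}

\begin{corollary}\label{multiples}
A positive integer is the number of fixed points of a symplectic circle action on a symplectic Calabi--Yau $8$-manifold if and only if it is a multiple of $6$.
\end{corollary}

\begin{proof}
Necessity is theorem \ref{gps}. The manifold of theorem \ref{eight} has $b_1>0$, since the action is not Hamiltonian, so it has connected cyclic coverings of every degree $k$. They are Calabi--Yau. The orbits of the circle are contractible because there is a fixed point, so the action lifts to each covering, where it has $6k$ fixed points.
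\end{proof}

\begin{corollary}
There is a closed connected almost complex $14$-manifold with $c_1=0$ and a circle action with exactly $12$ fixed points. Hence the lower bound given by theorem \ref{gps} is attained in dimension $14$.
\end{corollary}

\begin{proof}
Take the product of the manifold of theorem \ref{eight} with the almost complex sphere $S^6=G_2/\mathrm{SU}(3)$, on which a generic circle in $G_2$ has two fixed points.
\end{proof}

\section{Higher dimensions}

From dimension ten on, the first Chern class can be adjusted by changing the genus of the base, and all cyclic weights occur.

\begin{theorem}\label{higher}
Let $n\geq5$, and let $k_1,\dots,k_n$ be distinct integers whose differences have greatest common divisor one. There is a symplectic Calabi--Yau $2n$-manifold with an effective symplectic circle action having the cyclic weights of $(k_1,\dots,k_n)$. In particular, it has exactly $(n-1)!$ fixed points.
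\end{theorem}

Put $g=n-1$ and $L=\Z^n/\Z(1,\dots,1)$. The vector $e_1=(k_1,\dots,k_n)$ is primitive in $L$. Extend it to a basis $e_1,\dots,e_{g-1}$ of a primitive sublattice $K_\Z$ of corank one, and let $K$ be its real span.

\begin{lemma}\label{primitive}
There is an integral inner product $Q$ of the form \eqref{selling} such that $k\mapsto Q(k,\cdot)$ embeds $K_\Z$ as a primitive sublattice of $L^*$.
\end{lemma}

\begin{proof}
Fix a basis of $L$. The forms \eqref{selling} make up an open cone of symmetric matrices. Having simple eigenvalues and no eigenvector in $K$ is an open, dense, scale invariant condition, so it holds for some integer matrix $Q_0$ in the cone. Then $1+tQ_0$ is injective on $K\otimes\C$ for every $t\in\C$. The maximal minors of its restriction to $K_\Z$ are therefore integer polynomials in $t$ with no common root, and the ideal they generate in $\Z[t]$ contains a positive integer $t_0$.

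Let $t$ be a multiple of $t_0$ so large that $Q=1+tQ_0$ is in the cone. A prime dividing all the minors would divide $t_0$, and hence $t$. But modulo such a prime $Q$ is the identity, which is injective on the reduction of $K_\Z$. So the minors have no common prime factor.
\end{proof}

Let $\Lambda=L\oplus L$ and $V=\Lambda\otimes\R$, with
\begin{equation*}
\omega((y,u),(y',u'))=Q(u,y')-Q(u',y) \ .
\end{equation*}
Identify $L$ with the first summand, and let $W$ be its span. Then $S(y,u)=(u,0)$ is a maximal shear with dual form $Q$.

By lemma \ref{primitive}, the second summand contains vectors $f_1,\dots,f_{g-1}$ with $\omega(f_i,e_j)=\delta_{ij}$. The planes $P_i=\Z f_i\oplus\Z e_i$ are unimodular and mutually orthogonal, so they split off:
\begin{equation*}
\Lambda=P_1\oplus\dots\oplus P_{g-1}\oplus P_g \ .
\end{equation*}
The orthogonal complement $P_g$ has a basis $f_g,e_g$ with $e_g\in L$ and $\omega(f_g,e_g)=N$, a positive integer. The vectors $e_1,\dots,e_g$ form a basis of $L$.

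\begin{proposition}\label{completion}
There is a relation of genus zero which fixes $K$, in which $S$ occurs once and every other shear is nodal with image not contained in $K$.
\end{proposition}

\begin{proof}
Consider the nodal shears whose images lie in $K^\perp$ but not in $K$, and the submonoid of $\Sp(\Lambda)$ generated by their exponentials. Let $\mathcal A$ be the set of $T\in\Sym^2W$ for which both $\tau(T)$ and $\tau(-T)$ belong to this monoid. It is an additive group, and it suffices to prove that $S\in\mathcal A$.

Write $e=e_g$ and $f=f_g$, and let $k\in K_\Z$. Both $f$ and $e+Nk$ pair with $\Lambda$ into $N\Z$, and $\omega(f,e+Nk)=N$. So $f^2/N$ and $(e+Nk)^2/N$ are among the nodal shears considered. Equation \eqref{twelve}, for the plane spanned by these two vectors, shows that $(e+Nk)^2/N\in\mathcal A$. Hence $\mathcal A$ contains $e^2/N$ and
\begin{equation*}
2Nk^2=\left((e+Nk)^2+(e-Nk)^2-2e^2\right)/N \ .
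\end{equation*}

For an integer $m\neq0$, the elements $(k\pm me)^2$ are also among the nodal shears considered, and
\begin{equation*}
-(k+me)^2=(N-1)(k+me)^2+N(k-me)^2-2Nk^2-2Nm^2e^2 \ .
\end{equation*}
Thus $(k+me)^2\in\mathcal A$. Finally $k^2=2(k+e)^2-(k+2e)^2+2e^2$ is in $\mathcal A$. So $\mathcal A$ contains the square of every vector of $L$, and hence $\sum_{i,j}t_{ij}e_ie_j$ for every symmetric integer matrix $(t_{ij})$.

Write $S=\sum_{i,j}s_{ij}e_ie_j$ with $(s_{ij})$ symmetric. The conditions $Sf_i\in L$ say that $Ns_{gg}$ is an integer and that all the other $s_{ij}$ are integers. Therefore $S\in\mathcal A$.
\end{proof}

The hypothesis $n\geq5$ enters in the next step, which needs three planes besides $P_1$.

\begin{proposition}\label{negative}
For every positive multiple $m$ of $N$ there is a relation without shears, of genus $m+7$ and degree $-3m$, which fixes $e_1$.
\end{proposition}

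\begin{proof}
In $\SL_2(\Z)$ one has
\begin{equation*}
A=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad B=\begin{pmatrix}0&-1\\1&3\end{pmatrix},\qquad[A,B]=-\begin{pmatrix}1&0\\6&1\end{pmatrix}.
\end{equation*}
Put $N_i=\omega(f_i,e_i)$. Acting on $P_i$ in the basis $f_i,e_i$, the element $[A,B]^{2m}$ is $\tau(12m\,e_i^2/N_i)$. Its canonical lift has exponent sum zero, so by section \ref{K3} this lift is $\zeta^{-m}\,\ttau(12m\,e_i^2/N_i)$.

Let $A$ and $B$ act simultaneously on the three planes $P_i$ with $i\in J=\{g-2,g-1,g\}$, and trivially on the others. Note that $1\notin J$. The lifted actions on different planes commute. By theorem \ref{culler}, the element
\begin{equation*}
\zeta^{-3m}\prod_{i\in J}\ttau(2c_ie_i^2),\qquad c_i=6m/N_i\in\Z \ ,
\end{equation*}
is then a product of the canonical lifts of $m+1$ commutators of elements of $\Sp(\Lambda)$ fixing $e_1$.

For each $i\in J$ choose $j\in\{g-2,g-1\}$ different from $i$, so that $N_j=1$. Define $C\in\Sp(\Lambda)$ by $e_j\mapsto e_j+e_i$ and $f_i\mapsto f_i-N_if_j$, the other basis vectors being fixed. Then
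\begin{equation*}
[C^{\pm1},\tau(-c_ie_j^2)]=\tau\left(c_ie_j^2-c_i(e_j\pm e_i)^2\right) \ .
\end{equation*}
The same equality holds for the canonical lifts, because $\ttau$ is equivariant under conjugation and is a homomorphism on $\Sym^2W$. The product of these two lifted commutators is $\ttau(-2c_ie_i^2)$. Six more commutators thus leave only $\zeta^{-3m}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{higher}]
Start from the relation of proposition \ref{completion}. Adding the relation of proposition \ref{negative} changes $d+2h$ by $14-m$, so for large $m$ we get $d+2h\leq2$. Adding a copy of \eqref{twelve} in the plane $P_g$ increases $d+2h$ by one, so we can reach $d+2h=2$.

The resulting relation fixes $e_1$, contains exactly one maximal shear, and has no nodal shear with $e_1$ in its image. Theorem \ref{global}, applied to the line spanned by $e_1$, gives the required manifold.
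\end{proof}

\begin{corollary}
A positive integer is the number of fixed points of a symplectic circle action on a symplectic Calabi--Yau $10$-manifold if and only if it is a multiple of $24$.
\end{corollary}

\begin{proof}
Apply theorem \ref{higher} with $n=5$ and argue as in corollary \ref{multiples}.
\end{proof}

For large $n$ the number $(n-1)!$ is not minimal: the square of the manifold of theorem \ref{eight} has dimension $16$ and only $36$ fixed points. We leave the following open.

\begin{question}
For $n\geq6$, what is the least positive number of fixed points of a symplectic circle action on a symplectic Calabi--Yau $2n$-manifold?
\end{question}

\end{document}
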